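# A short proof of Movasati's codimension bound for Hodge loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Movasati gave an infinitesimal criterion bounding the codimension of Hodge loci. He deduced that, near the Fermat hypersurface, the least codimension is attained by the hypersurfaces containing a linear space of half their dimension. We prove both statements in full. The known proofs of the second pass to a leading monomial and then solve an extremal problem for its divisors. We replace both steps by one short induction, which uses only a chain of principal ideals. An independent last section shows that for cubics the bound holds on the whole parameter space.

## 1. Statements and earlier work

Let $Y\to V$ be a smooth projective family over a smooth irreducible complex variety, and let $m=2p\ge 2$. The bundle of degree $m$ cohomology has a Hodge filtration $F^\bullet$, a Gauss–Manin connection $\nabla$ and a flat polarization $Q$. Theorem A holds for either full or primitive cohomology. For hypersurfaces we use primitive cohomology, which discards the power of the hyperplane class.

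Let $\delta\neq0$ be a rational class of type $(p,p)$ at $t\in V$, and extend it to a flat section near $t$. Write $V_\delta$ for the germ at $t$ of the set where $\delta$ remains of type $(p,p)$. As in [M], a *component of the Hodge locus* is an irreducible closed subvariety of $V$ whose germ at a general point is some $V_\delta$.

By Griffiths transversality, $\nabla$ induces a map of algebraic vector bundles
$$\bar\nabla:\ T_V\otimes H^{p+1,p-1}\longrightarrow H^{p,p},\qquad\text{where } H^{a,m-a}=F^a/F^{a+1}.$$
A linear functional $\lambda$ on the fibre $H^{p,p}_t$ therefore gives a bilinear form
$$B_\lambda(v,\omega)=\lambda(\bar\nabla_v\omega)\qquad\text{on } T_tV\times H_t^{p+1,p-1}.$$

**Theorem A** ([M, Theorem 1]). *Suppose that at a point $t_0\in V$ every $\lambda\ne0$ satisfies $\operatorname{rank}B_\lambda\ge s+1$. Then $t_0$ has a Zariski open neighbourhood $U$ such that every component of the Hodge locus meeting $U$ has codimension at least $s+1$.*

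Since $\bar\nabla$ factors through the Kodaira–Spencer map, this is the determinantal hypothesis of [M], imposed on the image of that map.

**Theorem B** ([M, Theorem 2]). *Let $V$ parametrize the smooth hypersurfaces of degree $d\ge 2+4/m$ in $\mathbb P^{m+1}$. The Fermat point has a Zariski open neighbourhood $U$ such that every component of the Hodge locus meeting $U$ has codimension at least*
$$c=\binom{p+d}{d}-(p+1)^2 .$$
*The hypersurfaces containing a linear $\mathbb P^p$ form a component of codimension exactly $c$ through the Fermat point.*

### Earlier results

For surfaces one may take $U=V$, by Green [Gre] and Voisin [V1]. Otwinowska [O] proved the same for $d\gg m$. Villaflor [Vi] reproved the bound at the Fermat point and studied the case of equality. Duque Franco and Villaflor [DV] completed the proof that, for $d\ge2+6/m$, only one component through the Fermat point has codimension $c$.

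Movasati proves Theorem A twice: with modular foliations, and by quoting the description of the Zariski tangent space of $V_\delta$ in [V2, Lemma 5.16]. With the second proof available, the real work is the rank estimate at the Fermat point. The simplest proofs of it that I know are those of [M, Propositions 7 and 8] and [Vi]. Both have two stages.

1. A monomial order reduces the estimate to counting monomials. In [M] it produces a triangular minor indexed by the degree $d$ divisors of one monomial.
2. A separate combinatorial inequality minimizes the count over all exponent vectors. In [M] one moves a unit from one exponent to another, constructs an injection between the two sets of divisors, and iterates.

### What is new

The new contribution is the proof of the lemma in §2, which replaces both stages. It needs no monomial order, initial ideal or minor, and it never compares exponent vectors. The extremal Hilbert series is a product, and each step of the induction produces one factor. The inequality itself also follows from the Clements–Lindström theorem [CL], which we do not use.

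Section 3 proves Theorem A by differentiating periods. This is the classical argument behind [V2, Lemma 5.16], written out directly, and I claim no novelty for it. Section 4 proves Theorem B. The same product gives sharpness there, with no computation of periods.

Beyond the basic facts above, the only Hodge-theoretic input is Griffiths' description of the cohomology of a hypersurface, stated in §4.

## 2. The lemma

For a graded algebra $A$, put $H_A(z)=\sum_k(\dim A_k)z^k$. Inequalities between series are meant coefficient by coefficient.

**Lemma.** *Let $e\ge1$ and $n\ge0$. Let $A$ be a graded quotient of $\mathbb C[x_1,\dots,x_N]/(x_1^{e+1},\dots,x_N^{e+1})$ with $A_{ne}\ne0$. Then*
$$H_A(z)\ \ge\ (1+z+\dots+z^e)^n .$$

*Proof.* We use induction on $n$, the case $n=0$ being clear. Among the monomials of degree $ne$ that are nonzero in $A$, choose one, $w$, containing the highest power $x^r$ of a single variable. Then $1\le r\le e$. Factoring out the $(r+1)$-st powers of all the variables does not change $A_{ne}$, so we may assume that these powers are zero.

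Write $w=y_1\cdots y_{ne}$ as a product of variables with $y_1=\dots=y_r=x$, and put $y_0=x$. The ideals $M_j=y_{j+1}\cdots y_eA$ form a chain
$$A=M_e\supset M_{e-1}\supset\dots\supset M_0\supset M_{-1}=0,\qquad M_{j-1}=y_jM_j .$$
For $0\le j\le e$ we have
$$w\in M_j\qquad\text{and}\qquad y_j^{\,j+1}M_j=0 .$$
Indeed, if $j\ge r$ then $y_j^{\,j+1}=0$. If $j<r$ then $y_j=x$ and $M_j\subset x^{r-j}A$.

Now write $w=y_j^{\,k}v$ with $v\in M_j$ homogeneous and $k$ maximal. Then $k\le j$, so $v$ is a nonzero element of $M_j/M_{j-1}$ of degree at least $ne-j$. This module is generated by one element of degree $e-j$. It is therefore a graded quotient algebra $A^{(j)}$ of $A$, shifted up by $e-j$. The algebra $A^{(j)}$ is nonzero in some degree at least $(n-1)e$, and hence in degree $(n-1)e$. By induction,
$$H_A(z)=\sum_{j=0}^e z^{e-j}H_{A^{(j)}}(z)\ \ge\ (1+z+\dots+z^e)^n. \qquad\blacksquare$$

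## 3. Proof of Theorem A

The pairs $(t,[\lambda])$ with $\operatorname{rank}B_\lambda\le s$ form a Zariski closed subset of the projective bundle of lines in $(H^{p,p})^*$. Its image in $V$ is closed and misses $t_0$. Let $U$ be the complement of the image. Thus $U$ is the set of all points at which the hypothesis holds.

Let $\delta\ne0$ be a Hodge class at $t\in U$. The functional $Q(\cdot,\delta)$ vanishes on $F_t^{p+1}$ and induces a functional $\lambda$ on $H_t^{p,p}$. We have $\lambda\neq0$ because $Q$ is nondegenerate on classes of type $(p,p)$.

For every local holomorphic section $\omega$ of $F^{p+1}$, the holomorphic function $Q(\omega,\delta)$ vanishes on $V_\delta$. Since $Q$ and $\delta$ are flat, its differential at $t$ is
$$v\longmapsto Q(\nabla_v\omega,\delta)=B_\lambda\bigl(v,[\omega(t)]\bigr).$$
As $\operatorname{rank}B_\lambda\ge s+1$, some $s+1$ of these functions have independent differentials at $t$. Hence
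$$V_\delta\ \text{ lies in a germ of submanifold of codimension } s+1. \tag{1}$$
If a component meets $U$, its general point lies in $U$. So (1) proves the theorem. $\blacksquare$

## 4. Proof of Theorem B

Put $n=p+1$, $e=d-2$ and $S=\mathbb C[x_1,\dots,x_{2n}]$. The hypothesis on $d$ says that $ne\ge d$, and in particular $d\ge3$. We regard $V$ as an open subset of $S_d$. Projectivizing changes no codimension below.

Since $2(d-1)>d$, the coefficient of $z^d$ in
$$(1+z+\dots+z^e)^n=\frac{(1-z^{d-1})^n}{(1-z)^n} \tag{2}$$
is $\binom{n-1+d}{d}-n^2=c$.

For $f\in V$, let $J$ be the ideal of the partial derivatives of $f$, and let $R=S/J$. Griffiths' description ([Gri]; see [V2, Chapter 6]) identifies the primitive cohomology groups as
$$H^{p+1,p-1}\cong R_{ne-d},\qquad H^{p,p}\cong R_{ne}.$$
Up to a nonzero constant, it identifies $\bar\nabla$ with the multiplication $S_d\times R_{ne-d}\to R_{ne}$.

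**The lower bound.** At the Fermat point, $R=S/(x_1^{e+1},\dots,x_{2n}^{e+1})$. Let $\lambda\ne0$ be a functional on $R_{ne}$, extended by zero in the other degrees, and set
$$A=R/\{g\in R:\ \lambda(gR)=0\}.$$
This is a graded quotient of $R$ with $A_{ne}\ne0$ and $\dim A_d=\operatorname{rank}B_\lambda$. The lemma and (2) give $\operatorname{rank}B_\lambda\ge c$. Now apply Theorem A with $s=c-1$.

**Sharpness.** Let $\Sigma\subset V$ be the locus of hypersurfaces containing a linear $\mathbb P^p$. It is closed because the Grassmannian is projective. It contains the Fermat point, as the equations $x_{2i}=\zeta x_{2i-1}$ with $\zeta^d=-1$ show. If $I=(x_1,\dots,x_n)$, then $\Sigma$ is the image of
$$\Phi:\ \mathrm{GL}_{2n}\times(I_d\cap V)\to V,\qquad(\gamma,f)\mapsto f\circ\gamma,$$
so $\Sigma$ is irreducible.

The differential of $\Phi$ at $(1,f)$ has image $(I+J)_d$. The last $n$ partial derivatives of $f$ lie in $I$. So $S/(I+J)$ is the quotient of a polynomial ring in $n$ variables by $n$ forms of degree $d-1$. It is finite-dimensional because the hypersurface is smooth. It is thus a complete intersection, with Hilbert series (2). By equivariance, the differential of $\Phi$ has cokernel of dimension $c$ everywhere. Hence $\operatorname{codim}\Sigma=c$.

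Finally, let $t$ be a smooth point of $\Sigma\cap U$. Let $L\subset Y_t$ be a linear $\mathbb P^p$, and let $h$ be the hyperplane class. The primitive Hodge class $\delta=d[L]-h^p$ is nonzero, since otherwise the integer $[L]^2$ would equal $1/d$. As $\Phi$ has constant rank, $L$ deforms along $\Sigma$ near $t$. Thus the germ of $\Sigma$ at $t$ lies in $V_\delta$. By (1), $V_\delta$ lies in a germ of submanifold of codimension $c$. The three germs therefore coincide, and $\Sigma$ is a component of the Hodge locus. $\blacksquare$

This completes the proofs of Movasati's two theorems.

## 5. A complement: all smooth cubics

Nothing above depends on this section. That one may take $U=V$ for all $m$ and $d$ is recorded as a conjecture in [DV]. It would follow from §4 and the Eisenbud–Green–Harris conjecture [EGH], which would allow any regular sequence of forms of degree $e+1$ in the lemma. For cubics there is a short direct proof, which I have not seen in the literature.

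**Theorem C.** *For $d=3$ and every even $m\ge4$, Theorem B holds with $U=V$.*

The proof uses linear forms with noncommuting coefficients. I recall this general idea, with division algebras as coefficients, from an announced 2026 proof of the Eisenbud–Green–Harris conjecture by OpenAI. I cannot give a checked reference for that work, and no result from it is used.

We use the following theorem of Aubry–Lemaire [AL] and Le Bruyn [LB]; see [Va, Theorem 2.3].

> Let $q_1,\dots,q_k$ be complex quadratic forms in $k$ variables with no common zero in $\mathbb P^{k-1}$. Then the Clifford algebra $C$ of $\sum s_iq_i$ over $Z=\mathbb C[s_1,\dots,s_k]$ has no zero divisors.

Here $C$ is generated over the central subring $Z$ by $u_1,\dots,u_k$, subject to the identity $(\sum X_iu_i)^2=\sum s_iq_i(X)$ in central variables $X_i$. It is a free $Z$-module, with the ordered squarefree products of the $u_i$ as a basis.

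*Proof of Theorem C.* Let $f$ be any smooth cubic in $N=2n$ variables, and let $q_1,\dots,q_N$ be its partial derivatives. For $\lambda\ne0$ define $A$ as in §4. Then $A_n\ne0$, and we must show that $\dim A_3\ge c=\binom n3$.

Apply the quoted theorem to $n$ copies of the system $q_1,\dots,q_N$, in disjoint sets of variables. This gives a domain $C$ with generators $u_{ij}$, for $1\le i\le N$ and $1\le j\le n$. In $C\otimes_{\mathbb C}A$, put $\ell_j=\sum_i u_{ij}\otimes x_i$. The Clifford relations give
$$\ell_j^2=\sum_i s_{ij}\otimes q_i(x)=0,\qquad \ell_j\ell_k=-\ell_k\ell_j .$$
Moreover,
$$\ell_1\cdots\ell_n=\sum_{i_1,\dots,i_n} u_{i_11}\cdots u_{i_nn}\otimes x_{i_1}\cdots x_{i_n}\ \ne\ 0,$$
because these products of the $u_{ij}$ are linearly independent and $A_n\ne0$.

For $T\subset\{1,\dots,n\}$, let $\ell_T$ be the ordered product of the $\ell_j$ with $j\in T$. Suppose that $\sum_{|T|=3}a_T\ell_T=0$ with $a_T\in C$. Fix $T$ and multiply on the right by $\ell_{T^c}$. Only one term survives, and we get $a_T\ell_1\cdots\ell_n=0$. Since $C\otimes A$ is free over the domain $C$, it follows that $a_T=0$.

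Thus $C^{\binom n3}$ embeds in $C\otimes A_3$. Comparing ranks over $Z$ gives $\dim A_3\ge\binom n3$. The hypothesis of Theorem A with $s=c-1$ therefore holds at every point of $V$. $\blacksquare$
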